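\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Short proofs for simultaneous torsion]
      {Short proofs for simultaneous torsion \\ in the Legendre family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of two theorems of Stoll on the set $T(\alpha,\beta)$
  of parameters~$\lambda$ for which the points with $x$-coordinates $\alpha$
  and~$\beta$ both have finite order on $y^2 = x(x-1)(x-\lambda)$.
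  The first theorem locates these parameters $2$-adically and implies that
  $T(2,3)$ is empty. We obtain its strong form from one substitution
  in the duplication formula and one inequality.

  The second theorem says that $\#T(\alpha,\beta) \le 1$ when $\alpha \neq \beta$
  and $\Q(\alpha,\beta)$ has transcendence degree~$1$. We prove it by a first order
  comparison at a single place, chosen so that $\alpha$ and~$\beta$ have different
  absolute values.
\end{abstract}

\maketitle


\section{Introduction}

For $\lambda \in \C \setminus \{0,1\}$, consider the Legendre curve
\[ E_\lambda \colon y^2 = x(x-1)(x-\lambda) \,. \]
Given $\alpha \in \C \setminus \{0,1\}$, we denote by $T(\alpha)$ the set of
those~$\lambda$ for which the points of~$E_\lambda$ with $x$-coordinate~$\alpha$
have finite order, and we put $T(\alpha,\beta) = T(\alpha) \cap T(\beta)$.
The finiteness of~$T(2,3)$, and then of $T(\alpha,\beta)$ for all
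$\alpha \neq \beta$, is due to Masser and Zannier~\cite{MZ10,MZ12};
see DeMarco, Wang and Ye~\cite{DWY} for an approach by equidistribution.
When $\Q(\alpha,\beta)$ has transcendence degree~$1$, Masser and
Zannier~\cite{MZ13} bound $\#T(\alpha,\beta)$ in terms of the degree of the
relation between $\alpha$ and~$\beta$.

Stoll~\cite{Stoll} sharpens both results. His first main result is that, for
algebraic~$\alpha$, every $\lambda \neq \alpha$ in~$T(\alpha)$ has the same
reduction as~$\alpha^2$ at each place above~$2$. This gives $T(2,3) = \emptyset$.
His proof is an induction on the recurrences for the division polynomials, and
Mavraki~\cite{Mavraki} has given a shorter one using the $2$-adic dynamics of the
duplication map. The strong form of the result, \cite[Theorem~6]{Stoll}, also
describes the next term of~$\lambda$. It is deduced there from the weak form by a
case-by-case study of valuations. Stoll's second main result is the bound
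$\#T(\alpha,\beta) \le 1$ in transcendence degree~$1$. To prove it, he shows that
certain resultants are squarefree by expanding all their branches at a cusp and
comparing seven families of Puiseux series. A further argument with degrees of
modular curves takes care of the points of order~$2$.

This note gives simpler proofs of both results. For the first, we observe that
the substitution $\lambda = \alpha^2 + 2u\alpha(1-\alpha)$ removes $\alpha = x(P)$
from the duplication formula, which becomes
\[ x(2P) = \frac{u^2}{2u-1} \,. \]
A bound for $x(2P)$ then shows at once that $u$ is integral. So we reach the strong
form directly, without division polynomials or the case analysis, and the weak form
comes with it (Theorem~\ref{T:two}). For the second result
(Theorem~\ref{T:trans}), we pass to a place of the function field where
$|\alpha| \neq |\beta|$. There the size of $\lambda_1 - \lambda_2$, for two
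parameters in~$T(\alpha,\beta)$, can be measured against $\alpha$ and
against~$\beta$, and the two answers are incompatible. This needs no resultants
or modular curves, and points of order~$2$ are not an exception.

Section~\ref{S:bound} contains a lemma that is common to both proofs. The two
theorems are proved in Sections \ref{S:two} and~\ref{S:trans}; beyond the group law,
the only result we quote there is Tate's uniformization, and only for the second
theorem. In Section~\ref{S:descr} we recover the statements that accompany the
second theorem in~\cite{Stoll}: the squarefreeness of the resultants, the bound
for~$\#T(\alpha,\beta)$ by a number of branches, and effectivity.

\subsection*{Acknowledgments}

The theorems and corollaries below are Stoll's, apart from the generality of the
base field in Section~\ref{S:two}. The parameter~$u$ is taken from the statement of
\cite[Theorem~6]{Stoll}, and the use of the Tate curve for the second theorem is
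also his idea. Lemma~\ref{L:bound} is a bound of Nagell--Lutz type. Its proof
rests on the fixed point of the duplication map at infinity, whose $2$-adic
attraction was brought to this subject by Mavraki~\cite{Mavraki}.


\section{Non-archimedean size of torsion points} \label{S:bound}

Let $K$ be an algebraically closed field of characteristic zero with a
non-archimedean absolute value whose residue characteristic is $0$ or~$2$.
We write $\xi \sim \eta$ if $|\xi - \eta| < |\xi|$, and we define $T(\alpha)$
and~$T(\alpha,\beta)$ over~$K$ in the same way as over~$\C$.

On $x$-coordinates, doubling on~$E_\lambda$ is given by
\[ f_\lambda(x) = \frac{(x^2-\lambda)^2}{4x(x-1)(x-\lambda)} \,, \]
and adding the $2$-torsion point $(0,0)$ is given by $x \mapsto \lambda/x$.
The maps $x \mapsto 1-x$ and $x \mapsto x/\lambda$ lift to isomorphisms
from~$E_\lambda$ to $E_{1-\lambda}$ and to~$E_{1/\lambda}$. Hence
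\begin{equation} \label{E:sym}
  \lambda \in T(\alpha) \iff 1-\lambda \in T(1-\alpha)
                        \iff 1/\lambda \in T(1/\alpha) \,.
\end{equation}

\begin{lemma} \label{L:bound}
  If $(x,y) \in E_\lambda(K)$ has finite order, then $|x| \le \max\{1,|\lambda|\}$.
\end{lemma}

\begin{proof}
  Otherwise $f_\lambda(x) \sim x/4$, and by induction $f_\lambda^n(x) \sim x/4^n$
  for all~$n$. Since $4^k \not\sim 1$ for $k \ge 1$, these iterates are pairwise
  distinct, so the point has infinite order.
\end{proof}


\section{Application to the prime 2} \label{S:two}

In this section we assume that $|2| < 1$. Let $Z$ be the valuation ring of~$K$,
and let $\rho$ be the reduction map from~$K$ to the projective line over the
residue field. We put
\[ S(\alpha) = \Bigl\{\alpha,\; \alpha^2,\; \alpha(2-\alpha),\;
                      \frac{\alpha^2}{2\alpha-1}\Bigr\} \subseteq \PP^1(K) \,. \]
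The next statement comprises Theorems 3 and~6 of~\cite{Stoll}.

\begin{theorem} \label{T:two}
  Let $\alpha \in K \setminus \{0,1\}$ and $\lambda \in T(\alpha) \setminus \{\alpha\}$.
  Then $\rho(\lambda) = \rho(\alpha^2)$. More precisely:
  \begin{enumerate}[\upshape(1)]
    \item If $\alpha \in Z$, then $\lambda = \alpha^2 + 2u\alpha(1-\alpha)$ with
          $u \in Z$, and $\rho(u^2) = \rho(\alpha)$ unless $\lambda \in S(\alpha)$.
    \item If $\alpha \notin Z$, then $\lambda = \alpha^2/\bigl(1 + 2u(\alpha-1)\bigr)$
          with $u \in Z$, and $\rho(u) = 0$ unless $\lambda \in S(\alpha)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\alpha \in Z$, and define $u \in K$ by
  $\lambda = \alpha^2 + 2u\alpha(1-\alpha)$. Then
  $\alpha - \lambda = \alpha(1-\alpha)(1-2u)$, which is nonzero, and so
  \[ \xi := f_\lambda(\alpha) = \frac{u^2}{2u-1} \,. \]
  Put $M = \max\{1,|2u|\}$. We have $|\lambda| \le M$, hence $|\xi| \le M$ by
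  Lemma~\ref{L:bound}. Therefore
  \[ |u|^2 = |\xi| \, |2u-1| \le M^2 \,. \]
  As $|2| < 1$, this forces $|u| \le 1$. In particular
  $\rho(\lambda) = \rho(\alpha^2)$.

  It follows that $\xi \in Z$ and $\rho(\xi) = \rho(u^2)$.
  If $\xi \notin \{0,1,\lambda\}$, then what we have just proved applies to~$\xi$
  and gives $\rho(\xi^2) = \rho(\lambda) = \rho(\alpha^2)$. Squaring is injective
  in characteristic~$2$, so $\rho(\alpha) = \rho(\xi) = \rho(u^2)$. Since
  \[ \xi - 1 = \frac{(u-1)^2}{2u-1} \qquad\text{and}\qquad
     \xi - \lambda = \frac{\bigl((2\alpha-1)u - \alpha\bigr)^2}{2u-1} \,, \]
  the excluded values of~$\xi$ correspond to $u = 0$, $1$, $\alpha/(2\alpha-1)$,
  that is, to the last three elements of~$S(\alpha)$.

  For $\alpha \notin Z$, apply the above to $1/\alpha$ and~$1/\lambda$,
  using~\eqref{E:sym} and $S(1/\alpha) = 1/S(\alpha)$.
\end{proof}

Every $2$-adic absolute value on~$\bar{\Q}$ extends to~$\C$, so we may take $K = \C$.
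The theorem then also shows that each $\lambda \in T(\alpha)$ is algebraic
over~$\Q(\alpha)$. Indeed, otherwise $\lambda+1$ and~$1/\lambda$ would be conjugate
to~$\lambda$ over~$\Q(\alpha)$ and so lie in $T(\alpha) \setminus \{\alpha\}$,
but these three numbers cannot all have the same reduction.

We now read off Corollaries 4 and~8 of~\cite{Stoll}.

\begin{corollary} \label{C:two}
  Let $\alpha, \beta \in K \setminus \{0,1\}$. If $\rho(\alpha) \neq \rho(\beta)$,
  then $T(\alpha,\beta) \subseteq \{\alpha,\beta\}$. For rational $\alpha$ and~$\beta$
  we have in addition:
  \begin{enumerate}[\upshape(1)]
    \item $T(\alpha,\beta) = \emptyset$ when $\rho(\alpha) \neq \rho(\beta)$;
          in particular, $T(2,3) = \emptyset$.
    \item $T(\alpha,\beta) \subseteq \{\alpha^2, \beta\}$ when
          $(\alpha,\beta) \equiv (3,1) \bmod 4$.
    \item $T(\alpha,\beta) \subseteq \{\alpha(2-\alpha), \beta\}$ when
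          $(\alpha,\beta) \equiv (2,0) \bmod 4$.
    \item $T(\alpha,\beta) \subseteq \{\alpha^2/(2\alpha-1), \beta\}$ when
          $(1/\alpha,1/\beta) \equiv (2,0) \bmod 4$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  An element of~$T(\alpha,\beta)$ other than $\alpha$ and~$\beta$ gives
  $\rho(\alpha^2) = \rho(\beta^2)$, hence $\rho(\alpha) = \rho(\beta)$.
  For rational~$\alpha$ we have $\rho(\alpha^2) = \rho(\alpha)$, so all
  of~$T(\alpha)$ reduces to~$\rho(\alpha)$; this proves~(1).

  In~(2), let $\lambda \in T(\alpha,\beta) \setminus \{\beta\}$.
  Theorem~\ref{T:two} for~$\beta$ gives $\lambda \equiv 1 \equiv \alpha^2 \bmod 8Z$.
  So $\lambda \neq \alpha$, and $\lambda = \alpha^2 + 2u\alpha(1-\alpha)$ with
  $u \in 2Z$. But every nonzero value of~$u$ that the theorem allows for~$\alpha$
  is a unit. Hence $u = 0$. The symmetries~\eqref{E:sym} take (2) to~(3)
  and (3) to~(4).
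\end{proof}


\section{The case of transcendence degree 1} \label{S:trans}

We now take for~$K$ the field $\bigcup_n \C(\!(t^{1/n})\!)$ of Puiseux series, with
its $t$-adic valuation~$v$ and absolute value $|\xi| = e^{-v(\xi)}$. We set
$\mm = \{\xi : |\xi| < 1\}$ and write $O(\delta)$ for an element of absolute value
at most~$|\delta|$. A power series $\varphi$ over~$\C$ with $\varphi'(0) \neq 0$
satisfies
\begin{equation} \label{E:diff}
  \varphi(\xi) - \varphi(\eta) \sim \varphi'(0) (\xi - \eta)
  \qquad \text{for distinct $\xi, \eta \in \mm$.}
\end{equation}

Put $g(z) = z/(1-z)^2$, and note that $g(1/z) = g(z)$. Let $0 \neq Q \in \mm$.
Tate's theorem (\cite[Theorem~1]{Tate}, applied to the fields $\C(\!(t^{1/n})\!)$;
see also \cite[Chapter~V]{Silverman}) provides an elliptic curve in Weierstrass
form whose group of $K$-points is isomorphic to $K^\times/Q^{2\Z}$. The point
corresponding to $z \notin Q^{2\Z}$ has, up to an additive constant,
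the $x$-coordinate
\[ W(z) = \sum_{n \in \Z} g(Q^{2n} z)
        = \sum_{n \ge 0} \bigl(g(Q^{2n} z) + g(Q^{2n} z^*)\bigr) \,,
   \qquad \text{where $z^* = Q^2/z$.} \]
The points of order~$2$ correspond to $Q$, $-1$ and~$-Q$. So the curve is
isomorphic to~$E_\lambda$, with $x$-coordinate and parameter given by
\[ X(z,Q) = \frac{W(z) - W(Q)}{W(-1) - W(Q)} \qquad\text{and}\qquad
   \lambda = X(-Q,Q) \,. \]
We need only the following information on~$X$.

\begin{lemma} \label{L:Tate} \strut
  \begin{enumerate}[\upshape(1)]
    \item For $z \in \C \setminus \{0,\pm 1\}$ we have
          $X(z,Q) = x_0 + 8(1-x_0) Q + \ldots \in \C[\![Q]\!]$, where
          $x_0 = -4g(z) \neq 0,1$. This series is determined by~$x_0$.
    \item There is a power series~$G$ over~$\C$ in two variables,
          with $G(0,0) = -4$, such that for $|Q| \le |z| < 1$ we have
          \[ X(z,Q) = h \, G(h,Q) \,, \qquad \text{where $h = z(1 - Q/z)^2$.} \]
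  \end{enumerate}
\end{lemma}

\begin{proof}
  In $\C[\![Q]\!]$ we have $W(Q) = 2Q + O(Q^2)$, and $W(z) = g(z) + O(Q^2)$ for
  constant~$z$. As $g(-1) = -1/4$, this gives the expansion in~(1).
  The value~$x_0$ determines $z$ up to inversion, and $W(1/z) = W(z)$.

  In~(2), both $z$ and~$z^*$ are in~$\mm$. Since $Q^2 = z z^*$, the sum $W(z)$ is a
  symmetric power series in $z$ and~$z^*$, with linear part $z + z^*$. So it is a
  power series in $z + z^* = h + 2Q$ and~$Q^2$. Its value at $h = 0$ is~$W(Q)$, so
  $W(z) - W(Q)$ is $h$ times a power series in $h$ and~$Q$ with constant term~$1$.
  Now divide by $W(-1) - W(Q) = -1/4 + \ldots \in \C[\![Q]\!]$.
\end{proof}

In particular $X(-Q,Q) = 16Q + \ldots$, and inverting this series shows that every
nonzero $\lambda \in \mm$ arises from some~$Q$. If such a $\lambda$ lies
in~$T(\alpha)$, then, as we may replace $z$ by $Q^{2k} z^{\pm 1}$, we can write
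\begin{equation} \label{E:tors}
  \alpha = X(z,Q) \quad \text{with $|Q| \le |z| \le 1$ and $z^N \in Q^{\Z}$
                               for some $N \ge 1$.}
\end{equation}
If $|z| = 1$, then $z$ is a root of unity other than~$\pm 1$. If $|z| = |Q|$, then
$Q/z$ is a root of unity other than~$1$. So Lemma~\ref{L:Tate} gives
$|z| = |\alpha|$ in all cases.

\begin{proposition} \label{P:local}
  If $\alpha, \beta \in K \setminus \{0,1\}$ and $|\beta| < |\alpha|$, then
  $\#T(\alpha,\beta) \le 1$.
\end{proposition}

\begin{proof}
  Replacing $(\alpha,\beta)$ by $(1/\beta,1/\alpha)$ if necessary, we can assume that
  $|\beta| < 1$. Suppose that $\lambda_1 \neq \lambda_2$ are in~$T(\alpha,\beta)$.
  Lemma~\ref{L:bound}, applied to the torsion $x$-coordinate~$\lambda_i/\beta$,
  shows that $\lambda_i \in \mm$. As in~\eqref{E:tors}, we write
  \[ \lambda_i = X(-Q_i,Q_i) \,, \qquad \alpha = X(z_i,Q_i) \,, \qquad
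     \beta = X(w_i,Q_i) \qquad (i = 1,2) \,, \]
  and we put $\delta = Q_1 - Q_2 \neq 0$.

  If $|\alpha| = 1$, then the series of Lemma~\ref{L:Tate}~(1) for $z_1$ and~$z_2$
  have the same constant term $\alpha \bmod \mm$, so they coincide. This series
  takes the value~$\alpha$ at both $Q_1$ and~$Q_2$, contrary to~\eqref{E:diff}.

  So $|\alpha| < 1$, and $\kappa = v(\beta)/v(\alpha)$ is a rational number
  greater than~$1$. Set $r_i = Q_i/z_i$ and $s_i = Q_i/w_i$. Then $r_i \in \mm$,
  while $s_i$ is in~$\mm$ or is a root of unity. Let $\ell \colon K^\times \to \mm$ be
  the homomorphism that vanishes on $\C^\times t^{\Q}$ and is the logarithm
  on~$1 + \mm$. We will compare
  \[ \Delta_\alpha = \ell(1-r_1) - \ell(1-r_2) \qquad\text{and}\qquad
     \Delta_\beta = \ell(1-s_1) - \ell(1-s_2) \,. \]

  Put $h_i = z_i(1-r_i)^2$ and $h_1/h_2 = 1 + \eps$. By Lemma~\ref{L:Tate}~(2),
  $1 + \eps = G(h_2,Q_2)/G(h_1,Q_1)$, so
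  $|\eps| \le \max\{|h_1 - h_2|, |\delta|\}$. Since $h_1 - h_2 = h_2 \eps$ and
  $h_2 \in \mm$, this means that $\eps = O(\delta)$. Applying~$\ell$, and arguing in
  the same way for~$\beta$, we find
  \[ \ell(z_1/z_2) + 2\Delta_\alpha = O(\delta) \qquad\text{and}\qquad
     \ell(w_1/w_2) + 2\Delta_\beta = O(\delta) \,. \]
  Both $z_i$ and~$w_i$ have a power in~$Q_i^{\Z}$, so $\ell(w_i) = \kappa\,\ell(z_i)$.
  Hence $\Delta_\beta = \kappa \Delta_\alpha + O(\delta)$.
  Next, $g(r_i) = Q_i/h_i$, so two applications of~\eqref{E:diff} give
  \begin{equation} \label{E:alpha}
    \frac{\delta}{z_1} \sim \frac{\delta - Q_2 \eps}{h_1} = g(r_1) - g(r_2)
       \sim r_1 - r_2 \sim -\Delta_\alpha \,.
  \end{equation}
  As $|\delta| < |\delta/z_1|$, we conclude that
  \begin{equation} \label{E:beta}
    \Delta_\beta \sim -\kappa \, \frac{\delta}{z_1} \,.
  \end{equation}

  This is impossible. If $s_1$ and~$s_2$ are both roots of unity, then
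  $\Delta_\beta = 0$. If both are in~$\mm$, then the computation~\eqref{E:alpha}
  applies to~$\beta$ and gives $\Delta_\beta \sim -\delta/w_1$, which is too large.
  In the remaining case we can assume that $s_1$ is a root of unity and
  $s_2 \in \mm$. Then $\delta \sim Q_1$ and $\Delta_\beta \sim s_2$, so
  \eqref{E:beta} says that $s_2/r_1 \sim -\kappa$. By~\eqref{E:tors}, we have
  $(s_2/r_1)^N = z_1^j z_2^k$ for some integers $j$, $k$ and $N \ge 1$, and
  comparing absolute values gives $k = -j$. Since $z_1 \sim h_1 \sim h_2 \sim z_2$,
  we get $(-\kappa)^N = 1$, which contradicts $\kappa > 1$.
\end{proof}

\begin{theorem} \label{T:trans}
  If $\alpha, \beta \in \C \setminus \{0,1\}$ are distinct and not both algebraic,
  then $\#T(\alpha,\beta) \le 1$.
\end{theorem}

\begin{proof}
  The numbers $\theta = \beta/\alpha$ and $\theta' = (1-\beta)/(1-\alpha)$ are
  distinct, and $\alpha = (\theta'-1)/(\theta'-\theta)$. So one of them is
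  transcendental, and by~\eqref{E:sym} we can assume that it is~$\theta$.
  Let $\lambda_1, \lambda_2 \in T(\alpha,\beta)$. As $K$ is algebraically closed and
  of infinite transcendence degree, there is an embedding of
  $\Q(\alpha,\beta,\lambda_1,\lambda_2)$ into~$K$ that sends $\theta$ to~$t$.
  Then $|\beta| < |\alpha|$, and Proposition~\ref{P:local} gives
  $\lambda_1 = \lambda_2$.
\end{proof}


\section{Description and computation of $T(\alpha,\beta)$} \label{S:descr}

The proofs of the two theorems are complete. In~\cite{Stoll}, the bound of
Theorem~\ref{T:trans} is derived from geometric statements (Propositions 17 and~20
there) and is supplemented by an algorithm. We show that these follow in turn
from the theorems.

For $n \ge 3$, let $\psi_n(\lambda,x) \in \Q[\lambda,x]$ be the reduced division
polynomial, scaled to be monic in~$x$. For each $\lambda \neq 0,1$ its roots are
simple, and they are the $x$-coordinates of the points in
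$E_\lambda[n] \setminus E_\lambda[2]$. With $d = \deg_\lambda \psi_n$, put
\[ R_n(a,b) = (a-b)^{-d} \Res_\lambda\bigl(\psi_n(\lambda,a), \psi_n(\lambda,b)\bigr) \,. \]
If $\alpha$ is transcendental, then the roots $\lambda_1, \ldots, \lambda_d$
of~$\psi_n(\lambda,\alpha)$ are transcendental, and they are distinct because
$\psi_n$ is squarefree. For some $c \neq 0$ we then have
\begin{equation} \label{E:res}
  R_n(\alpha,b) = c \prod_{j=1}^d \frac{\psi_n(\lambda_j,b)}{b - \alpha} \,,
\end{equation}
which also shows that $R_n$ is a polynomial.

\begin{corollary}
  Each $R_n$ is squarefree.
\end{corollary}

\begin{proof}
  The factors in~\eqref{E:res} have simple roots, all different from $0$, $1$
  and~$\alpha$. By Theorem~\ref{T:trans}, no two factors share a root. So $R_n$ has
  no repeated factor involving~$b$. The same holds for~$a$, since
  $R_n(b,a) = \pm R_n(a,b)$.
\end{proof}

Let $\calC \subseteq \C^2$ be the union of the curves
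$R_n(a,b)\,\psi_n(a,b)\,\psi_n(b,a) = 0$ for $n \ge 3$.

\begin{corollary}
  Let $\alpha, \beta \in \C \setminus \{0,1\}$ be distinct. Then $\calC$ has at least
  $\#T(\alpha,\beta)$ branches at~$(\alpha,\beta)$. If $\alpha$ and~$\beta$ are not
  both algebraic, then $T(\alpha,\beta)$ has one element when
  $(\alpha,\beta) \in \calC$ and is empty otherwise.
\end{corollary}

\begin{proof}
  Let $\lambda_0 \in T(\alpha,\beta)$. By the implicit function theorem, $\alpha$
  and~$\beta$ extend to holomorphic functions $a(\lambda)$ and~$b(\lambda)$
  near~$\lambda_0$ that are $x$-coordinates of points in~$E_\lambda[n]$, for some
  fixed~$n$. They are not constant, since $T(\alpha)$ and~$T(\beta)$ are countable.
  So $\lambda \mapsto \bigl(a(\lambda),b(\lambda)\bigr)$ maps small discs
  around~$\lambda_0$ onto neighborhoods of~$(\alpha,\beta)$ in a branch of~$\calC$.
  If two values of~$\lambda_0$ gave the same branch, then two disjoint discs would
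  have a common image point with transcendental first coordinate, contrary to
  Theorem~\ref{T:trans}.

  It remains to find an element of~$T(\alpha,\beta)$ when $(\alpha,\beta) \in \calC$
  and, say, $\alpha$ is transcendental. If $R_n(\alpha,\beta) = 0$, one of
  the~$\lambda_j$ in~\eqref{E:res} will do. If $\psi_n(\alpha,\beta) = 0$ or
  $\psi_n(\beta,\alpha) = 0$, we take $\alpha$ or~$\beta$, respectively.
\end{proof}

For effectivity we use, as Stoll does, the irreducibility theorem of Masser and
Zannier \cite[Lemma~2.1]{MZ13}. For transcendental~$\lambda$, it says that the
$x$-coordinates of the points~$P$ of exact order $n \ge 3$ on~$E_\lambda$ form one
Galois orbit over~$\Q(\lambda)$ if $n$ is odd, and three orbits, distinguished
by~$(n/2)P$, if $n$ is even. The size~$D$ of such an orbit therefore satisfies
\[ D \ge \frac{n^2}{6} \prod_{p \mid n} \Bigl(1 - \frac{1}{p^2}\Bigr)
     > \frac{n^2}{\pi^2} \,. \]

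\begin{corollary}
  Let $\alpha, \beta \in \C \setminus \{0,1\}$ be distinct and not both algebraic,
  and suppose that $F(\alpha,\beta) = 0$ with $F \in \Q[a,b]$ irreducible.
  If $\lambda \in T(\alpha,\beta)$, then the points of~$E_\lambda$ with
  $x$-coordinates $\alpha$ and~$\beta$ have orders less than
  $\pi\sqrt{2\deg_b F}$ and $\pi\sqrt{2\deg_a F}$, respectively.
  In particular, $T(\alpha,\beta)$ can be computed from~$F$.
\end{corollary}

\begin{proof}
  The fields $\Q(\alpha)$, $\Q(\beta)$ and~$\Q(\lambda)$ have the same algebraic
  closure, so all three numbers are transcendental. By symmetry it suffices to bound
  the order~$n$ belonging to~$\alpha$, and we can assume that $n \ge 3$.
  Let $B$ be the irreducible factor of~$\psi_n$, monic in~$x$, with
  $B(\lambda,\alpha) = 0$, and let $D = \deg_x B$. The conjugates of~$\lambda$
  over~$\Q(\alpha,\beta)$ lie in~$T(\alpha,\beta)$, so $\lambda \in \Q(\alpha,\beta)$
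  by Theorem~\ref{T:trans}. Hence
  \[ \deg_\lambda B = [\Q(\alpha,\lambda) : \Q(\alpha)]
                    \le [\Q(\alpha,\beta) : \Q(\alpha)] = \deg_b F \,. \]
  Now extend the $2$-adic Gauss norm of~$\Q(\lambda)$ to an algebraic closure.
  By Theorem~\ref{T:two}, each root~$x$ of~$B$ has $\rho(x^2) = \rho(\lambda)$.
  Taking the product over the roots, we see that $B(\lambda,0)^2$ reduces
  to~$\lambda^D$ in~$\F_2[\lambda]$. So
  $\deg_\lambda B \ge D/2 > n^2/(2\pi^2)$, which proves the bound.

  Finally, let $N \ge 3$ be a common multiple of the orders that remain possible.
  Then $T(\alpha,\beta)$ consists of the common roots $\lambda \neq 0,1$ of
  $(\lambda-\alpha)\psi_N(\lambda,\alpha)$ and $(\lambda-\beta)\psi_N(\lambda,\beta)$.
  These are found by Euclid's algorithm over~$\Q(\alpha,\beta)$, which is the field
  of fractions of~$\Q[a,b]/(F)$.
\end{proof}


\begin{thebibliography}{DWY16}

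\bibitem[DWY16]{DWY}
L.~DeMarco, X.~Wang and H.~Ye,
\emph{Torsion points and the Latt\`es family},
Amer. J. Math. \textbf{138} (2016), 697--732; arXiv:1311.1792.

\bibitem[MZ10]{MZ10}
D.~Masser and U.~Zannier,
\emph{Torsion anomalous points and families of elliptic curves},
Amer. J. Math. \textbf{132} (2010), 1677--1691.

\bibitem[MZ12]{MZ12}
D.~Masser and U.~Zannier,
\emph{Torsion points on families of squares of elliptic curves},
Math. Ann. \textbf{352} (2012), 453--484.

\bibitem[MZ13]{MZ13}
D.~Masser and U.~Zannier,
\emph{Bicyclotomic polynomials and impossible intersections},
J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), 635--659.

\bibitem[Mav16]{Mavraki}
N.~M.~Mavraki,
\emph{Impossible intersections in a Weierstrass family of elliptic curves},
J. Number Theory \textbf{169} (2016), 21--40; arXiv:1507.07047.

\bibitem[Sil94]{Silverman}
J.~H.~Silverman,
\emph{Advanced topics in the arithmetic of elliptic curves},
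Graduate Texts in Mathematics, vol.~151, Springer, New York, 1994.

\bibitem[Sto15]{Stoll}
M.~Stoll,
\emph{Simultaneous torsion in the Legendre family},
arXiv:1410.7070. Statement numbers refer to the version dated October~4, 2015.

\bibitem[Tat95]{Tate}
J.~Tate,
\emph{A review of non-Archimedean elliptic functions},
in: Elliptic curves, modular forms, \& Fermat's last theorem (Hong Kong, 1993),
International Press, Cambridge, MA, 1995, 162--184.

\end{thebibliography}

\end{document}
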